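# When is it optimal to look more often at a noisy Markov chain as a change becomes more likely?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quickest detection with costly measurements, a decision maker chooses when to take the next noisy measurement of a Markov chain and when to announce that the chain has been absorbed. Krishnamurthy stated that, for two-state chains, the optimal sampling interval always decreases as the posterior probability of a change grows, and he left the multi-state case open. We show that the two-state statement is false, and we replace it with a sharp criterion. When changes are rare, monotonicity holds for every choice of costs if and only if the likelihood ratio of a measurement has no atom in $[1,\infty)$. For Gaussian noise we give an explicit bound on the change rate, and show that its order is optimal when measurements are expensive. Without a restriction on the rate, only noiseless measurements guarantee monotonicity. Finally, we prove a monotone structure for slowly varying chains with any number of states, without total positivity assumptions. All the results concern exactly optimal strategies.

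## I. Introduction and Example

### A. The Problem

A finite Markov chain enters an absorbing target state at time $t^*$. It is seen only through noisy measurements, each costing $m$. At time $0$ and after each measurement, the decision maker takes one of two kinds of action:

- $u=0$: announce the change and stop;
- $u\in\{1,\dots,L\}$: take the next measurement $D_u$ time steps later.

Here $L\ge2$ and $D_1<\dots<D_L$ are positive integers. If the announcement is made at time $\tau$, after $N$ measurements, the cost is

$$J=d\,\mathbb E(\tau-t^*)^++f\,\mathbb P(\tau<t^*)+m\,\mathbb EN,\qquad d,f,m>0. \tag{1}$$

Let $p$ be the posterior probability that the change has occurred. *Is the optimal action a nonincreasing function of $p$?* If so, the optimal strategy is described by $L$ thresholds.

### B. Context

This extension of Shiryaev's problem [2] was formulated by Krishnamurthy [1]. His main result [1, Theorems 1 and 2] asserts that the answer is yes for two-state chains whenever the observation matrix is totally positive of order two (TP2). With two states this is no restriction, since measurements can be sorted by likelihood ratio. For more states, [1, Sec. IV] poses the problem of finding sufficient conditions for a monotone structure.

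The example in Sec. I-D shows that the two-state assertion fails. We therefore ask for which channels and parameters it is true.

### C. Main Results, Organization and Related Works

Let $\Lambda$ be the post-change to pre-change likelihood ratio of one measurement. For two states, let $\rho$ be the probability of a change in one time step. The model is set up in Sec. II, and the results are as follows.

**(i)** Theorem 1 in Sec. III is a necessary and sufficient condition on the channel. If $\Lambda$ has no atom in $[1,\infty)$, then for all $m,d$ and all small $\rho$, every optimal strategy is monotone, whatever $f$ is. If it has such an atom, this fails for every set of intervals.

**(ii)** Theorem 2 makes "small" explicit. For Gaussian noise it suffices that $\rho\le\delta^2md/(30(m+dD_L)^2)$, where $\delta$ is the total variation distance between the two measurement laws.

**(iii)** Theorem 3 shows that a restriction on $\rho$ is unavoidable. Every informative noisy channel has non-monotone instances, for every set of intervals. The Gaussian bound is optimal up to a constant factor as $m/d\to\infty$.

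**(iv)** Theorem 4 in Sec. IV gives sufficient conditions for a monotone structure with phase-distributed change times. Its constants do not depend on the number of states.

All four theorems are proved in the Appendix.

*Related Works.* Non-monotone strategies are known in models where skipping a measurement is an action; see Ross [4] and Monahan [5]. In such a model, Banerjee and Veeravalli [6] prove that a two-threshold rule is asymptotically optimal. They also report numerical cases, all with large $\rho$, in which it is not exactly optimal. According to [1], taking the intervals as the actions removes this behavior.

For Brownian observations, Dalang and Shiryaev [7] solve the problem exactly when the cost is proportional to observation time. With a cost per observation, Bayraktar, Ekström and Guo [8] see a monotone waiting time numerically and leave it unproved. Recent threshold theorems [9], [10] treat models in which an observation reveals the state.

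Several ideas used below have earlier sources. Comparing beliefs along segments ending at the target state comes from [3], and subtracting a linear function from the value function is used in [1]. The prominence of the shortest and longest intervals is familiar from control charts [11]. The proof of Theorem 3(c) uses the classical one-sided sequential probability ratio test and ladder heights [12].

### D. Example: A Non-monotone Optimal Strategy

Consider two states, and write $r=1-p$ and $a=1-\rho$. Since $t^*$ is memoryless,
$$\mathbb E(\tau-t^*)^+=\mathbb E\tau-r/\rho+\mathbb P(\tau<t^*)/\rho.$$
Adding $dr/\rho$ to (1) thus gives the equivalent cost $\mathbb E[mN+d\tau]+F\,\mathbb P(\tau<t^*)$, where $F=f+d/\rho$. Its Bellman equation is

$$\hat V(r)=\min\Big\{Fr,\ \min_{u\ge1}\hat Q(r,u)\Big\},\qquad \hat Q(r,u)=m+dD_u+\hat W(a^{D_u}r). \tag{2}$$

Here $\hat W(r)$ is the mean of $\hat V$ after one measurement taken with prior $r$.

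Take $\rho=\frac12$, $(D_1,D_2)=(1,2)$, $m=2$, $d=1$ and $f=40$, so that $F=42$. Let a measurement reveal the state with probability $\frac12$ and be erased otherwise. Put $v_1=\hat V(1)$. Then
$$\hat W(r)=\tfrac12\hat V(r)+\tfrac12v_1r.$$
Starting from $r=1$, measuring at every step until the change is revealed takes three measurements on average. Hence $0<v_1\le9$.

The stopping set is an interval $[0,r^*]$; see Sec. II-B. With $S=(42+v_1)/2$, we have for $r\le2r^*$
$$\hat Q(r,1)=3+Sr/2,\qquad \hat Q(r,2)=4+Sr/4.$$
The inequality $42r^*\le3+Sr^*/2$ gives $Sr^*<4$. So $\hat V(r^*)=3+Sr^*/2$ and $r^*=12/(126-v_1)$. Therefore
$$\hat Q(2r^*,1)-\hat Q(2r^*,2)=\frac{4v_1}{126-v_1}>0.$$
It follows that $\hat V(2r^*)=\hat V(r^*)+1$, and
$$\hat Q(4r^*,1)-\hat Q(4r^*,2)=\frac{v_1r^*-1}{2}\le\frac12\Big(\frac{108}{117}-1\Big)<0.$$

The only optimal action at $2r^*$ is the long interval. At $4r^*$, which is farther from the target, the only optimal action is the short one.

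The channel is TP2 and the measurement cost is constant, so this contradicts [1, Theorem 2]. In the form (2), the example satisfies (A1)–(A5) of [1], so it also contradicts [1, Theorem 1]. The proof there uses an ordering in which a longer interval moves the posterior away from the target. For an absorbing target, the ordering is the reverse.

## II. Formulation of the Optimal Sampling Problem

### A. Measurements and Dynamic Programming

The chain $x_t$ has states $1,\dots,X$ and transition matrix $A$. State 1 is absorbing, the others are transient, and $t^*=\inf\{t\ge0:x_t=1\}$.

As in the detection model of [1], measurements are conditionally independent given the chain. They have density $B_{1y}$ in state 1 and $B_{2y}$ in every other state. We write $\sum_y$ for integration against the dominating measure, and put
$$\Lambda=B_{1y}/B_{2y}\in[0,\infty],\qquad \delta=1-\sum_y\min(B_{1y},B_{2y}).$$
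We assume $\delta>0$ throughout. The channel is *noiseless* if $\delta=1$. Under $\mathbb P_i$, $i=1,2$, the measurements are i.i.d. with density $B_{iy}$.

A *plan* assigns an action, measurably, to every finite sequence of measurements. Its cost is linear in the initial distribution $\pi$. The optimal cost $V(\pi)$ therefore extends to a concave, nondecreasing, positively homogeneous function on $\mathbb R_+^X$.

Let $e_i$ be the unit vectors, $|\pi|=\sum_i\pi(i)$, $\pi^{(t)}=(A^\top)^t\pi$, and $B_y=\operatorname{diag}(B_{1y},B_{2y},\dots,B_{2y})$. Bellman's equation is $V=\min_uQ(\cdot,u)$, where

$$
\begin{aligned}
Q(\pi,0)&=f\,(|\pi|-\pi(1)),\\
Q(\pi,u)&=m|\pi|+d\sum_{t=0}^{D_u-1}\pi^{(t)}(1)+W(\pi^{(D_u)}),\quad u\ge1,\\
W(\pi)&=\sum_yV(B_y\pi).
\end{aligned}\tag{3}
$$

Thus $W$ is the optimal cost when a free measurement is offered at time 0, and $W\le V$.

We use three standard facts about problems with nonnegative costs and finitely many actions [13, Ch. 9]. Bellman's equation holds. Value iteration started from zero converges to the optimal cost. A stationary strategy is optimal from every initial state if and only if it attains the minimum in Bellman's equation everywhere. An *optimal strategy* always means a strategy with this last property.

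### B. Monotone Strategies

Every belief other than $e_1$ is proportional to $ze_1+q$, where $z=p/(1-p)$ and $q$ is a distribution on $\{2,\dots,X\}$.

**Definition 1.** A strategy is *monotone* if, for every $q$, its action at $pe_1+(1-p)q$ is nonincreasing in $p$.

For $X=2$ this is the threshold structure of [1]. For $X>2$, measurements do not affect $q$, which is a deterministic function of time. All beliefs reachable at a given time lie on one segment, so a monotone strategy is described by $L$ thresholds at each time.

Fix $q$, and abbreviate $Q(ze_1+q,u)$ to $Q(z,u)$. Then $Q(z,0)=f$, while $Q(z,u)$ has slope at least $m+dD_u$ for $u\ge1$. So if stopping is optimal at $z$, it is the only optimal action at larger odds. Consequently, every optimal strategy is monotone unless there is a *violation*:

$$z<z',\quad 1\le u<u',\quad u\text{ is optimal at }z,\quad u'\text{ is optimal at }z'. \tag{4}$$

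In a violation, $Q(\cdot,u')-Q(\cdot,u)$ cannot be strictly increasing on $[z,z']$.

### C. Removing the Cost of Routine Monitoring

Define
$$\gamma=\frac m{D_L},\qquad M=m+dD_L,\qquad p_0=\frac mM,\qquad z_0=\frac\gamma d.$$
Let $h(i)$ be the mean of $t^*$ from state $i$, so that $h-Ah=\mathbf 1-e_1$. We write $\tilde V,\tilde W,\tilde Q$ for $V,W,Q$ minus $\gamma h^\top\pi$. For $u\ge1$, equation (3) becomes $\tilde Q(\pi,u)=\tilde C(\pi,u)+\tilde W(\pi^{(D_u)})$, with

$$\tilde C(\pi,u)=\gamma(D_L-D_u)|\pi|+(d+\gamma)\sum_{t=0}^{D_u-1}\pi^{(t)}(1)\ \ge0. \tag{5}$$

For $1\le u<u'$,

$$\tilde C(\pi,u')-\tilde C(\pi,u)=(d+\gamma)\sum_{t=D_u}^{D_{u'}-1}\big(\pi^{(t)}(1)-p_0|\pi|\big). \tag{6}$$

The letter $K$ denotes constants that depend only on the channel, the intervals, $m$ and $d$. They never depend on $X$, $A$ or $f$.

## III. Structural Results for the Two-State Case

In this section $X=2$, $A_{21}=\rho\in(0,1)$ and $a=1-\rho$. The intervals are arbitrary.

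### A. A Necessary and Sufficient Condition

The relevant assumption on the channel is:

**(NA)** $\mathbb P_1(\Lambda=\lambda)=0$ for every $\lambda\in[1,\infty)$.

> **Theorem 1.**
>
> (a) Suppose (NA) holds. For all $m,d$ there is $\rho_0>0$ such that, for all $\rho\le\rho_0$ and all $f$, every optimal strategy is monotone.
>
> (b) Suppose $\mathbb P_1(\Lambda=\lambda)=\theta>0$ for some $\lambda\in[1,\infty)$, and let $m\ge dD_L/\theta$. For every sufficiently small $\rho$ there is an $f$ for which no optimal strategy is monotone.
>
> (c) For every channel, every $f$ and every $\rho\le\frac12$, an optimal action $u\ge1$ equals $L$ if $p<p_0-K\rho\log(1/\rho)$, and equals 1 if $p>p_0+K\rho\log(1/\rho)$.

Assumption (NA) holds for a change in a Gaussian mean or variance, and for a change in an exponential rate. It also holds for a binary sensor whose only errors are missed detections.

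It fails for noisy binary symmetric and erasure channels, and for Poisson counts with positive rates. A continuous measurement law is not enough: (NA) fails for a shift in Laplace noise.

The proof rests on the following observation. The benefit $V-W$ of a free measurement is bounded through Bellman's equation. This benefit is a Jensen gap, so the bound controls the curvature of $V$, uniformly in $f$. Averaging over a measurement then spreads that curvature out, unless an atom of $\Lambda$ carries a kink of $V$ to the beliefs where the interval changes.

### B. An Explicit Bound on the Change Rate

For $\eta>0$ define
$$\omega(\eta)=\sum_{j\in\mathbb Z}(1+e^{-j\delta})\sup_{j\delta\le x\le(j+1)\delta}\mathbb P_1(x-\eta\le\log\Lambda\le x).$$
This is finite because $\mathbb E_1\Lambda^{-1}\le1$. If $\Lambda$ has no atoms in $(0,\infty)$, dominated convergence gives $\omega(\eta)\to0$ as $\eta\to0$.

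> **Theorem 2.** If $\rho D_L\le p_0/2$ and $\omega(3\rho/p_0)<\delta d/(2M)$, then for all $f$ every optimal strategy is monotone. For a mean shift in Gaussian noise, both conditions hold when
> $$\rho\le\frac{\delta^2\,m\,d}{30\,(m+dD_L)^2}. \tag{7}$$

### C. The Restriction on the Change Rate Cannot Be Removed

> **Theorem 3.**
>
> (a) If the channel is noiseless, every optimal strategy is monotone, for all $\rho,d,f,m$.
>
> (b) If $0<\delta<1$, there are $\rho,d,f,m$ for which no optimal strategy is monotone.
>
> (c) For a mean shift in Gaussian noise there is $\kappa>0$, depending only on the signal-to-noise ratio, with the following property. For every sufficiently small $\rho$, no optimal strategy is monotone when $d=\kappa\rho m$ and $f=m/\rho^2$.

By (a) and (b), the only informative channels for which the unrestricted claim of [1] holds are the noiseless ones.

For Gaussian noise and $m\ge dD_L$, condition (7) guarantees monotonicity when $\rho\le\delta^2d/(120m)$. Part (c) gives a failure at $\rho=d/(\kappa m)$ once $m/d$ is large. The rate at which monotonicity first fails therefore has exact order $d/m$.

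## IV. Monotone Strategies for Multi-State Markov Chains

Let $X$ and $A$ be arbitrary, and put
$$\rho=\max_i(1-A_{ii}),\qquad H=\max_ih(i).$$

> **Theorem 4.** Suppose (NA) holds. There is $c_0>0$, depending only on the channel, the intervals, $m$ and $d$, with the following property. If $0<c\le c_0$ and
> $$\log(2+f)\le c\,\min\{1/\rho,\ f-\gamma H\}, \tag{8}$$
> then every optimal strategy is monotone. On each segment, the stopping threshold is at least $1-Kc$, and the other $L-1$ thresholds lie within $Kc$ of $p_0$.

No TP2 property and no monotone hazard rate is assumed. For example, let $A=I+\varepsilon G$, where $G$ is the generator of any phase-type distribution. Then (8) holds for all small $\varepsilon$, throughout the range $2\gamma H\le f\le\exp(\varepsilon^{-1/2})$.

The lower bound on $f$ says that monitoring is worth its cost. To see this, suppose $f\le\gamma H$ and start from a state with $h(i)=H$. Every plan has
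$$\mathbb E\min(\tau,t^*)\ge H\,\mathbb P(\tau\ge t^*),$$
and $mN\ge\gamma\tau$. So every plan costs at least $f$, and an immediate false alarm is optimal.

## V. Discussion

For two states and costs (1), the channels that guarantee monotone sampling are now determined. For rare changes they are the channels satisfying (NA). For unrestricted parameters they are the noiseless ones.

Some questions remain open. The constants in Theorems 1(a) and 4 come from a compactness argument and are not explicit. We do not know the optimal order in (7) as $m/d\to0$. Theorem 4 compares all beliefs that can occur at the same time, but not all pairs ordered by likelihood ratio, and we do not know whether its upper limit on $f$ is needed. Measurement costs that depend on the state or the action are not treated here.

## Appendix

### A. Two Lemmas

Fix $q$, and put $v(z)=V(ze_1+q)$ and $w(z)=W(ze_1+q)$. Both functions are concave, nondecreasing and bounded by $f$. Since $V(e_1)=0$, we have $w(z)=\mathbb E_2v(\Lambda z)$.

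Derivatives are taken from the right. Define measures $\nu,\bar\nu$ on $(0,\infty)$ by $v'(z)=\nu(z,\infty)$ and $w'(z)=\bar\nu(z,\infty)$. Differentiating gives $w'(z)=\mathbb E_1v'(\Lambda z)$, with $v'(\infty)=0$. Hence

$$\bar\nu(I)=\mathbb E_1[\nu(\Lambda I);\ \Lambda<\infty]. \tag{9}$$

**Lemma 1.** Suppose $v(z)-w(z)\le M'(z+\xi)$ for all $z>0$, where $\xi\ge0$. Then for every $b>0$, both $\nu[b,be^\delta]$ and $\bar\nu[b,be^\delta]$ are at most $\frac{2M'}\delta(1+\xi/b)$.

*Proof.* For $z>0$ we have $v(z)=v(0+)+\int\min(z,s)\,\nu(ds)$, and $v(0)\le v(0+)$. Thus
$$v(z)-w(z)\ge z\int k(s/z)\,\nu(ds),\qquad k(t)=\min(1,t)-\mathbb E_2\min(\Lambda,t).$$
Jensen's inequality and $\mathbb E_2\Lambda\le1$ give $k\ge0$. Also $k(1)=\delta$. The function $k$ is 1-Lipschitz, being a difference of two nondecreasing 1-Lipschitz functions. So $k\ge\delta/2$ on $[1-\delta/2,1+\delta/2]$.

Take $z=b/(1-\delta/2)$ and use $e^\delta\le(1+\delta/2)/(1-\delta/2)$. This gives the bound for $\nu$. The bound for $\bar\nu$ follows from (9) and $\mathbb E_1\Lambda^{-1}\le1$. ∎

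For $X=2$ and $\pi=(z,1)$, we have $\pi^{(t)}=a^t(z^{(t)},1)$, where $z^{(t)}=(1+z)a^{-t}-1$. Differentiating (3) gives, for $1\le u<u'$,

$$\partial_z\big[Q(z,u')-Q(z,u)\big]=d(D_{u'}-D_u)-\bar\nu\big(z^{(D_u)},z^{(D_{u'})}\big]. \tag{10}$$

**Lemma 2.** Let $X=2$, and suppose some action $u\ge1$ is optimal at $p=0$.

(a) If $p\le p_0-\rho D_L$, action $L$ is strictly better than actions $1,\dots,L-1$.

(b) $v(z)-w(z)\le M(z+\rho D_L)$ for all $z>0$.

(c) If $\rho\le\frac12$, then $|\tilde W(\pi^{(t)})-\tilde W(\pi)|\le K\rho\log(1/\rho)\,|\pi|$ for all $\pi$ and $t\le D_L$.

*Proof.* Regard $\tilde W$ as a concave function of $p$, and put $p^{(t)}=1-(1-p)a^t$. A measurement taken at $p=0$ carries no information. So, by (5),
$$\tilde W(0)=\tilde V(0)\ge\tilde W(1-a^{D_u}).$$
By concavity, $\tilde W(y)\le\tilde W(0)$ for all $y\ge1-a^{D_L}$. Concavity again gives $\tilde W(y)\le\tilde W(x)$ for such $y$ and all $x\le y$. In particular,

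$$\tilde W(p^{(D_L)})\le\tilde W(p^{(t)}),\qquad0\le t\le D_L. \tag{11}$$

Part (a) follows from (6), (11) and $p^{(t)}\le p+\rho t$. For (b), inequality (11) gives $V-W\le\tilde C(\cdot,L)$. At $(z,1)$ the right side is at most $M(z+\rho D_L)$.

For (c), use $\tilde W(p)\le\tilde V(p)\le\tilde C(p,L)+\tilde W(p^{(D_L)})$ at $p=\rho$. There $\tilde C(p,L)\le M\rho D_L$ and $p^{(D_L)}-p\ge\rho/2$. Hence $\tilde W'\ge-2MD_L$ on $[0,\rho]$.

Since $W(p)=(1-p)w(z)$, the decrements of $\tilde W'$ are given by the measure $(1+z)\bar\nu(dz)$. By (b) and Lemma 1, $\bar\nu[b,be^\delta]\le K$ for $b\ge\rho$. So for $p>\rho$,
$$-\tilde W'(p)\le2MD_L+\int_{[\rho,z]}(1+s)\,\bar\nu(ds)\le K\big(\log(1/\rho)+z\big).$$
Thus $-(1-p)\tilde W'(p)\le K\log(1/\rho)$ on $[0,1)$. Integrating gives
$$\tilde W(p^{(t)})\ge\tilde W(p^{(s)})-K\rho\log(1/\rho),\qquad s\le t\le D_L.$$
Taking $s=0$ gives one side of (c). Taking $t=D_L$ and using (11) gives the other. ∎

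If the hypothesis of Lemma 2 fails, stopping is the only optimal action at every belief. Theorems 1(a), 1(c) and 2 are then trivial.

### B. Proof of Theorem 2

Suppose (4) holds. By Lemma 2(a), every belief with odds at least $z$ has $p\ge p_0/2\ge\rho D_L$. Let $x$ be the odds of such a belief. Since $a\ge\frac34$,
$$x^{(1)}/x=1+\rho/(ap)\le e^\eta,\qquad \eta=3\rho/p_0.$$
By (9) and Fubini's theorem,
$$\bar\nu(x,xe^\eta]\le\int\mathbb P_1\big(\log(s/x)-\eta\le\log\Lambda\le\log(s/x)\big)\,\nu(ds).$$
Split the integral over the intervals $[xe^{j\delta},xe^{(j+1)\delta}]$. By Lemmas 1 and 2(b), and since $x\ge\rho D_L$, the $j$th interval has $\nu$-mass at most $\frac{2M}\delta(1+e^{-j\delta})$. Hence
$$\bar\nu(x,x^{(1)}]\le2M\omega(\eta)/\delta<d.$$
Summing over time steps shows that (10) is positive on $[z,z']$. This contradicts (4).

Now consider Gaussian noise. The densities of $\log\Lambda$ under $\mathbb P_1$ and $\mathbb P_2$ are $\phi_1$ and $\phi_2(x)=e^{-x}\phi_1(x)$. Both are normal with the same standard deviation $\Delta$. Each has variation at most $0.8/\Delta$, and $\delta\le0.4\Delta$, so each has variation at most $1/(3\delta)$.

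The supremum of a function on an interval is at most its average plus its variation there. So, over any partition of the line into intervals of length $\delta$, the suprema of $\phi_i$ sum to at most $4/(3\delta)$.

Write the probability in $\omega$ as $\int_0^\eta\phi_1(x-y)\,dy$, and use $e^{-j\delta}\phi_1(x-y)\le e\,\phi_2(x-y)$. This gives
$$\omega(\eta)\le\frac{4(1+e)}{3\delta}\,\eta<\frac{5\eta}\delta.$$
Both conditions now follow from (7). ∎

### C. A Criterion for Any Number of States

Call a model *$\epsilon$-stable* if $A_{i1}\le\epsilon$ for $i\ge2$ and
$$|\tilde W(\pi^{(t)})-\tilde W(\pi)|\le\epsilon|\pi|\qquad\text{for all }\pi\text{ and all }t\le D_L.$$
In such a model, (5) gives, for $u\ge1$ and every $q$,

$$|Q(z,u)-w(z)-\ell_u(z)|\le K\epsilon(1+z),\qquad \ell_u(z)=(m+dD_u)z+\gamma(D_L-D_u). \tag{12}$$

Moreover, $\ell_{u'}(z)-\ell_u(z)=(D_{u'}-D_u)(d+\gamma)(p-p_0)(1+z)$. Hence

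$$\text{the best action }u\ge1\text{ is uniquely }
\begin{cases}L&\text{if }p<p_0-K\epsilon,\\ 1&\text{if }p>p_0+K\epsilon.\end{cases}\tag{13}$$

**Proposition 1.** Fix the intervals, $m$, $d$ and a channel satisfying (NA). There is $\epsilon_0>0$ such that, in every $\epsilon_0$-stable model, all optimal strategies are monotone.

*Proof.* Otherwise there are $\epsilon_n$-stable models with $\epsilon_n\to0$, each having a violation $z_n<z_n'$ on some segment. We may assume that the pair $u<u'$ does not depend on $n$. By (13), $z_n$ and $z_n'$ both tend to $z_0$. A subscript $n$ refers to the $n$th model and segment.

*Step 1: limits of the curvature.* By (12) with action $L$, for large $n$ we have $v_n-w_n\le2M(z+\xi_n)$, where $\xi_n\to0$. By Lemma 1, a subsequence of $\nu_n$ converges vaguely on $(0,\infty)$ to a measure $\nu$ whose atoms all have mass at most $K$.

For a fixed compact interval $I\subset(0,\infty)$, Lemma 1 bounds $\nu_n(\Lambda I)$ by a constant times $1+\Lambda^{-1}$. By dominated convergence, $\bar\nu_n$ converges vaguely to the measure $\bar\nu$ obtained from $\nu$ by (9).

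*Step 2: there is no atom at $z_0$.* Stopping is not optimal below $z_n$. So by (12), $v_n-w_n\to\min_u\ell_u=\ell_L$ locally uniformly on $(0,z_0)$. The limit is affine. Taking second derivatives in the sense of distributions gives $\nu=\bar\nu$ on $(0,z_0)$.

Let $\alpha=\sup_{0<s\le z_0}\bar\nu\{s\}$, which is finite. The measure $\nu$ has countably many atoms, so (9) and (NA) give, for $s\le z_0$,
$$\bar\nu\{s\}=\sum_{0<\lambda<1}\mathbb P_1(\Lambda=\lambda)\,\nu\{\lambda s\}\le\mathbb P_1(\Lambda<1)\,\alpha.$$
Since $\mathbb E_1\Lambda^{-1}\le1$, we have $\mathbb P_1(\Lambda<1)<1$. Hence $\alpha=0$.

*Step 3: the contradiction.* Choose $\eta\in(0,z_0/2)$ with $\bar\nu[z_0-2\eta,z_0+2\eta]<d/2$. The same inequality holds for $\bar\nu_n$ when $n$ is large.

The functions $Q_n(\cdot,u)$, $Q_n(\cdot,u')$ and $w_n$ are concave. Compare their derivatives with chords of length $\eta$ and use (12). Uniformly for $|z-z_0|\le\eta$,
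$$
\begin{aligned}
\partial_zQ_n(z,u')&\ge m+dD_{u'}+w_n'(z+\eta)-o(1),\\
\partial_zQ_n(z,u)&\le m+dD_u+w_n'(z-\eta)+o(1).
\end{aligned}
$$
The difference is at least $d-d/2-o(1)>0$. So $Q_n(\cdot,u')-Q_n(\cdot,u)$ is strictly increasing on $[z_n,z_n']$ for large $n$, contradicting (4). ∎

### D. Proof of Theorem 1

By Lemma 2(c), the model is $K\rho\log(1/\rho)$-stable. Parts (a) and (c) follow from Proposition 1 and (13).

For (b), fix a small $\rho$ and vary $f$. Define the stopping threshold
$$z^*(f)=\inf\Big\{z\ge0:\min_{u\ge1}Q(z,u)\ge f\Big\}.$$
Each $Q(z,u)-f$ is 1-Lipschitz in $f$ and has slope greater than $m$ in $z$. So $z^*$ is continuous. It vanishes for $f\le m$. It tends to infinity with $f$, because
$$Q(z,1)\le(m+dD_1)(1+z)+fa^{D_1}.$$

When $z^*>0$, the slope of $v$ drops at $z^*$ from more than $m$ to zero. By (9),
$$\bar\nu\{z^*/\lambda\}>\theta m\ge dD_L.$$

Define $\zeta(f)$ by $1+\zeta=a^{D_L-1/2}(1+z^*/\lambda)$, and put
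$$G_f(z)=Q(z,L)-\min_{1\le u<L}Q(z,u).$$
Suppose $\zeta>0$. Then $\zeta<z^*$, because $\lambda\ge1$. For $z$ near $\zeta$ and every $u<L$, we have $z^{(D_u)}<z^*/\lambda<z^{(D_L)}$. By (10), $G_f$ is strictly decreasing near $\zeta$.

Choose $f_1<f_2$ such that $\zeta(f_1)=z_0/2$, $\zeta(f_2)=2z_0$, and $\zeta\ge z_0/2$ on $[f_1,f_2]$. Lemma 2 applies throughout this range. For small $\rho$, (13) shows that $G_f(\zeta(f))$ is negative at $f_1$ and positive at $f_2$. By continuity it vanishes at some $f$ in between.

For this $f$, every optimal action just to the left of $\zeta$ lies in $\{1,\dots,L-1\}$. Just to the right of $\zeta$, the only optimal action is $L$. ∎

### E. Proof of Theorem 3

**Part (a).** Here $\Lambda=\infty$ almost surely under $\mathbb P_1$. So $\bar\nu=0$, and (10) is positive.

**Part (b).** Let $s=\mathbb P_1(\Lambda=\infty)$, which is less than 1. Take $d=1$ and $f=a^{-n-1}$, where $m$ and the integer $n>D_L$ will be chosen independently of $a$. If $s>0$, take $m>D_2/(1-s)$. Suppose that a monotone optimal strategy $\mu$ exists along a sequence $a\to0$. We regard it as a function of $r=1-p$.

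From belief $r$, the cost of a plan is

$$(1-r)\,\mathbb E_1[mN+\tau]+fr\,\mathbb E_2[a^\tau]+rJ_0, \tag{14}$$

where $J_0\ge0$ is its sampling and delay cost from state 2. For a fixed plan with bounded $\tau$, $J_0$ is bounded.

We also use absolute continuity, in the following form. Let $\mathcal E_a$ be events determined by the first $j$ measurements, with $j$ fixed. If $\mathbb P_2(\mathcal E_a)\to0$, then
$$\mathbb P_1(\mathcal E_a,\ \Lambda_1,\dots,\Lambda_j<\infty)\to0.$$

*Step 1: a long interval near the stopping set.* Let $r_1=a^{n-D_2+3/2}$, so that $fr_1=a^{-D_2+1/2}$. From $r_1$, taking action 2 and then stopping costs $m+D_2+o(1)$. By (14), the optimal plan has $\mathbb P_2(\tau<D_2)\to0$. In particular $\mu(r_1)\ne0$.

If $\mu(r_1)=1$, its cost would be at least $2m+D_2-o(1)$ when $s=0$, and at least $(2-s)m-o(1)$ when $s>0$. Both are too large. So for small $a$, monotonicity gives

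$$\mu(r)\ge2\qquad\text{for all }r\ge r_1. \tag{15}$$

From now on start at $r=a>r_1$, where $fr=a^{-n}$. The optimal cost is bounded, since one can keep measuring until after time $n$. So the optimal plan has $\mathbb P_2(\tau<n)\to0$.

*Step 2: the case $s>0$.* For $jD_L<n$ we obtain $\mathbb P_1(N>j)\ge(1-s)^j-o(1)$. By (14) and (15), the cost of $\mu$ is at least
$$D_2-D_1+(m+D_1)\sum_{0\le j<n/D_L}(1-s)^j-o(1).$$
Now consider using action 1 until $\Lambda=\infty$ is seen or time $n$ has passed. This costs at most $(m+D_1)/s+o(1)$. For large $n$ that is smaller, a contradiction.

*Step 3: the case $s=0$.* Let $R_k$ be the minimum of $\mathbb P_1(\mathcal E^c)+\mathbb P_2(\mathcal E)$ over events $\mathcal E$ determined by $k$ measurements. It equals the integral of the minimum of the two product densities. Hence
$$R_{j+k}\ge R_jR_k,\qquad R_1=1-\delta>0,\qquad R_k\le\Big(\sum_y\sqrt{B_{1y}B_{2y}}\Big)^k.$$
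By Fekete's lemma, $-k^{-1}\log R_k$ has a limit in $(0,\infty)$.

We can therefore choose a large multiple $n$ of $D_1D_2$, and then a small $m>0$, such that

$$R_k>D_1R_{n/D_1}+m(n/D_1+1),\qquad k=n/D_2+D_2. \tag{16}$$

The event $\prod_{i\le n}\max(1,\Lambda_i)\le a^{-1/2}$ has probability tending to 1 under both $\mathbb P_1$ and $\mathbb P_2$. On this event, Bayes' formula gives $r\ge a^{t+3/2}\ge r_1$ at every decision time $t\le n-D_2$. By (15), at most $k$ measurements are then taken up to time $n$.

So, outside an event of vanishing probability, $\{\tau\le n\}$ coincides with $\{\tau\le n,N\le k\}$. The latter is determined by $k$ measurements. Also $\mathbb P_1(\tau<n)\to0$. By (14), the cost of $\mu$ is at least
$$n+\mathbb P_1(\tau>n)+\mathbb P_2(\tau\le n)-o(1)\ge n+R_k-o(1).$$

A competing plan uses action 1 up to time $n$ and stops there on the event attaining $R_{n/D_1}$. Otherwise it uses action 1 once more and then stops. It costs at most
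$$n+D_1R_{n/D_1}+m(n/D_1+1)+o(1).$$
By (16), this contradicts the optimality of $\mu$.

**Part (c).** Scale the costs so that $m=1$. Let $S_n=\sum_{i\le n}\log\Lambda_i$.

*Step 1: a limiting problem.* For $y>0$ let
$$\bar U(y)=\inf_{N\ge1}\mathbb E_1\big[N+ye^{-S_N}\big],$$
where $N$ ranges over stopping times, and put $U(y)=\min(y,\bar U(y))$. Then $\bar U(y)=1+\mathbb E_1U(y/\Lambda)$. This is a Gaussian convolution in $\log y$, so $\bar U$ is real-analytic.

The function $\bar U$ is concave and at least 1. It satisfies $0\le\bar U'\le1$, and it is $O(\log y)$ as $y\to\infty$. Hence there is $y^*>0$ such that $\bar U(y)<y$ exactly when $y>y^*$. An optimal rule stops at the first $n\ge1$ with $ye^{-S_n}\le y^*$.

Write $y=y^*e^b$ and $\psi(b)=y\bar U'(y)$. The cost of the rule that is optimal at $y$ is an affine majorant of $\bar U$, touching it at $y$. So for $b>0$,

$$\psi(b)=y^*\,\mathbb E_1e^{b-S_{N_b}}\in(0,y^*],\qquad N_b=\inf\{n:S_n\ge b\}. \tag{17}$$

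*Step 2: $\psi$ decreases somewhere on $(0,\infty)$.* Suppose instead that $\psi$ is nondecreasing there. It is analytic on $\mathbb R$, positive on $(0,\infty)$, and tends to 0 at $-\infty$. So it is constant on no interval, and $\eta=\psi(2)-\psi(1)>0$.

Let $Z$ be the first positive value of the walk $S_n$. Conditioning on $Z$ in (17) gives
$$\psi(b)\le\mathbb E_1[\psi(b-Z);Z<b]+y^*\,\mathbb P_1(Z\ge b).$$
For $b\ge2$ it follows that $\eta\,\mathbb P_1(b-1\le Z<b)\le y^*\,\mathbb P_1(Z\ge b)$. Equivalently,
$$\mathbb P_1(Z\ge b)\ge\frac\eta{\eta+y^*}\,\mathbb P_1(Z\ge b-1).$$
Since $\mathbb P_1(Z\ge1)>0$, the tail of $Z$ decays at most exponentially. But
$$\mathbb P_1(Z\ge b)\le\mathbb P_1(\log\Lambda\ge b)\sum_{n\ge0}\mathbb P_1(S_n\le0),$$
and the sum is finite, so the tail has Gaussian decay. This is a contradiction.

We can therefore fix $0<b_1<b_2$ and $\kappa$ with $\psi(b_1)>\kappa>\psi(b_2)$.

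*Step 3: passage to the limit.* Take $d=\kappa\rho$ and $f=\rho^{-2}$, and use (2) in the variable $y=Fr$. A plan then costs $\mathbb E[N+\kappa\rho\tau]+y\,\mathbb E_2a^\tau$. We claim that $\hat Q(y,u)\to\bar U(y)$ as $\rho\to0$, for each $y$ and each $u\ge1$.

For the upper bound, use action $u$ throughout, together with the optimal rule of Step 1. Then
$$\mathbb E_2a^\tau\le\mathbb P_2(N<\infty)=\mathbb E_1e^{-S_N}.$$
From state 2 this rule has $\mathbb EN=O(1/\rho)$. Indeed, the measurements before the change lower the walk by $O(t^*)$ in mean, and afterwards it climbs a distance $x$ in $O(1+x)$ steps in mean. State 2 has prior probability $O(\rho^2)$, so $\mathbb EN\to\mathbb E_1N$.

For the lower bound, fix $n$. Every plan costs at least
$$(1-r)\,\mathbb E_1\min(N,n)+ya^{nD_L}\,\mathbb E_1[e^{-S_N};N<n].$$
Take the infimum over $N\ge1$, and let $\rho\to0$ and then $n\to\infty$. Convergence of value iteration proves the claim.

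By (2), the concave functions $\hat W$ converge to $\bar U-1$. The limit is differentiable, so their derivatives converge locally uniformly. Hence
$$\frac{\hat Q(y,u')-\hat Q(y,u)}\rho\longrightarrow(D_{u'}-D_u)\big(\kappa-\psi(b)\big).$$
For small $\rho$, stopping is not optimal at $b_1$ or $b_2$, since $\bar U(y)<y$ there. So the only optimal action is $L$ at $b_1$, and 1 at $b_2$. The belief corresponding to $b_2$ is farther from the target. ∎

### F. Proof of Theorem 4

Put $g=f-\gamma H$, which is positive by (8). We show that, for every belief $\pi$,

$$|\tilde W(\pi^{(1)})-\tilde W(\pi)|\le K(\rho+1/g)\log(2+f). \tag{18}$$

*Step 1: splitting the cost.* Let $\tilde f=f(\mathbf 1-e_1)-\gamma h$. Then $\tilde f(1)=0$, and $g\le\tilde f(i)\le f$ for $i\ge2$. Since $h-Ah=\mathbf 1-e_1$,

$$A\tilde f\le\tilde f+\gamma(\mathbf 1-e_1). \tag{19}$$

Consider a plan with $\mathbb E\tau<\infty$, which takes actions $u_k$ at times $\tau_k$. Since $\mathbb E(t^*-\tau)^+=\mathbb Eh(x_\tau)$, its cost minus $\gamma h^\top\pi$ equals
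$$\mathbb E\Big[\gamma\sum_{k=0}^{N-1}(D_L-D_{u_k})+(d+\gamma)(\tau-t^*)^++\tilde f(x_\tau)\Big].$$
Split this into three nonnegative parts:

- $J^{\rm pre}$ consists of the terms of the sum with $\tau_k<t^*$;
- $J^{\rm fa}=\mathbb E\tilde f(x_\tau)$;
- $J^{\rm post}$ is the rest, and is at most $(m+d+\gamma)\,\mathbb E(\tau-t^*)^+$.

*Step 2: a safeguard.* The probabilities of $\{\Lambda>1\}$ under $\mathbb P_1$ and $\mathbb P_2$ differ by $\delta$. Group the paid measurements into consecutive blocks of size $n$. To *guard* a plan, force it to stop after any block in which the frequency of $\{\Lambda>1\}$ exceeds the midpoint of these two probabilities.

By Hoeffding's inequality, a block lying wholly before or wholly after the change is misjudged with probability at most $\beta=e^{-n\delta^2/2}$. Take the least $n$ with $\beta\le\rho/((2+f)H)$. Since $1/\rho\le H\le f/\gamma$, we have $n\le K\log(2+f)$.

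Condition on the path of the chain. Fewer than $t^*$ blocks precede the change, so the guard causes a false alarm with probability at most $\beta H$. After the change it forces a stop within $n+n/(1-\beta)\le3n$ measurements in mean.

Thus guarding raises $J^{\rm fa}$ by at most $\rho$ and does not raise the other two parts. From every initial state, a guarded plan has $J^{\rm post}\le K\log(2+f)$.

Apply this to the plan that always takes action $L$. We obtain a number $\Gamma\le K\log(2+f)$ such that $0\le\tilde W\le\tilde V\le\Gamma$ at all beliefs, and $J^{\rm post}\le\Gamma$ for all guarded plans.

*Step 3: shifting the prior by one step.* Write $\pi^{(1)}=(1-\rho)\pi+\rho\pi^\circ$, where $\pi^\circ$ is a belief. Concavity gives $\tilde W(\pi^{(1)})\ge\tilde W(\pi)-\rho\Gamma$.

For the other direction, guard a plan that attains $W(\pi)$. From $\pi$, its three parts sum to at most $\tilde W(\pi)+\rho$. Run the same plan from $\pi^{(1)}$ instead. Measurements before the change are i.i.d., and their law does not depend on the phase. So the parts change as follows.

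- $J^{\rm pre}$ has the form $\sum_tc_t\,\mathbb P_\pi(t^*>t)$, with $c_t\ge0$ depending only on the plan. It does not increase.
- $J^{\rm post}$ is linear in the prior, with coefficients in $[0,\Gamma]$. It increases by at most $\rho\Gamma$.
- $J^{\rm fa}=\sum_t\mathbb P_2(\tau=t)\,\pi^\top A^t\tilde f$. By (19), it increases by at most $\gamma\,\mathbb P_\pi(\tau<t^*)\le\gamma(\Gamma+1)/g$.

This proves (18).

*Step 4: conclusion.* By (8) and (18), the model is $Kc$-stable. Proposition 1 gives monotonicity when $c_0$ is small. If stopping is optimal at $\pi$, then
$$g(1-p)\le\tilde f^\top\pi=\tilde V(\pi)\le\Gamma,$$
so $p\ge1-Kc$. The location of the other thresholds follows from (13). ∎
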